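\documentclass[12pt]{amsart}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\pl}{\mathbf{P}^1}
\newcommand{\ps}{\mathbf{P}^3}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Brill--Noether Theory for Contact Curves]
{Brill--Noether Theory for Contact Curves \\
and for Functions with the Same Critical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

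\begin{abstract}
We show that a general curve of genus $g\geq3$ embeds in $\ps$ as a
contact curve of degree $d$ if and only if $d\geq 2g+3$. Thus the least
area of a conformal superminimal immersion of the curve in $S^4$ is
$4\pi(2g+3)$. Contact curves with the expected number of moduli exist
for all $d\geq3\lceil g/2\rceil+3$. We also show that two functions
which have the same critical points and generate the function field
of a general curve have degree at least $2g+1$, and for odd $g$ we
count the pairs attaining this bound.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A map $(s_0:s_1:s_2:s_3)$ from a complex curve to $\ps$ is called a
\emph{contact map} if
\begin{equation}\label{contact}
s_0\,ds_1-s_1\,ds_0=s_2\,ds_3-s_3\,ds_2 .
\end{equation}
Bryant \cite{Bryant} proved that every smooth projective curve has a
contact embedding. Composing with the twistor projection, he obtained
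a conformal superminimal immersion of the curve in $S^4$. Its area is
$4\pi$ times the degree of the embedding. Which degrees occur?
Theorem~\ref{main} answers this question for a general curve of genus
$g$: they are the integers $d\geq2g+3$ if $g\geq3$, and the integers
$d\geq8$ if $g=2$. Every component of the space of such embeddings has
dimension $2d-4g+4$.

Equation (\ref{contact}) says that two pencils have the same
Wronskian, so it also bears on whether a function is determined by its
critical points. In Theorem~\ref{critical} we show that two generators
of the function field of a general curve can have the same critical
divisor only in degree at least $2g+1$. For odd $g$ this bound is
attained, and formula (\ref{count}) gives the number of pairs. In
genus three there are $7056$.

In {\S}\ref{systems} we set up a deformation theory covering both
problems and deduce the lower bounds. Existence is the harder half. In
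{\S}\ref{line} we show that attaching a tangent line to a contact
curve, and smoothing, gains two moduli. In {\S}\ref{triple} we
construct cyclic triple covers from which this process can start, and
in {\S}\ref{degrees} we put the two together. The enumerative formulas
are in {\S}\ref{formulas}.

The closest earlier work is that of Chi and Mo \cite{ChiMo}. They
studied contact maps of large degree from a fixed curve, and showed
that each component of the space of such maps has dimension between
$2d-4g+4$ and $2d-g+4$. Chi \cite{Chi} found a component of the
smaller dimension when $d=8g+1+3k$, $k\geq0$. Their results hold for
every curve. Ours concern the general curve, for which, as far as we
know, the least degree had not been found in any genus $g\geq3$. The
description by pairs of functions is used by Loo \cite{Loo}, and the
problem of critical points on $\pl$ was solved by Goldberg
\cite{Goldberg}. That deformations of a Legendrian submanifold are
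governed by the contact line bundle is well known \cite{Merkulov}. Our
dimension estimate follows the argument of Arbarello and Cornalba for
plane curves \cite{AC}. The plan of gaining moduli by attaching
rational curves is that of Sernesi \cite{Sernesi}.

Several questions remain. We count the contact embeddings of least
degree only for $g=3$. For even $g$ we do not decide whether the bound
$2g+1$ is attained. In both cases the obstacle is an excess
contribution from multiple covers of rational curves. Among special
curves we treat only the hyperelliptic ones, and we say nothing about
minimal surfaces which are not superminimal.

\section{Contact systems and their deformations}
\label{systems}

Let $C$ be a smooth projective complex curve of genus $g\geq2$, with
canonical bundle $K$. For sections $a,b$ of a line bundle $L$, let
$W(a,b)=a\,db-b\,da\in H^0(KL^2)$. Give $\C^4$ the symplectic form
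$$
\Omega(s,\sigma)=(s_0\sigma_1-s_1\sigma_0)-(s_2\sigma_3-s_3\sigma_2),
$$
so that (\ref{contact}) reads $\Omega(s,ds)=0$. A contact curve, or a
germ of one, which does not lie in a line spans $\ps$ and determines
$\Omega$ up to a scalar. Its vanishing orders at any point have the
form $(0,\alpha,\beta,\alpha+\beta)$
\cite[Propositions 1 and 2]{Notes}.

The word \emph{general} refers to a Zariski open set, which may depend
on the degrees under discussion. We use two standard properties of a
general curve. The first follows from the Gieseker--Petri theorem
\cite{Gieseker} and the base-point-free pencil trick, the second from
counting the moduli of branched covers.
\begin{itemize}
\item[(G1)] If $h^0(L)\geq2$, then $H^1(L^2)=0$.
\item[(G2)] There is no map of degree greater than one onto a curve of
positive genus, and a map onto $\pl$ has at least $3g$ branch points.
In particular, its degree is at least $g/2+1$.
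\end{itemize}

Fix a line bundle $\eta$ and a trivialization of $\eta^2$. A
\emph{contact system} of degree $d$ and type $\eta$ is a line bundle
$L$ of degree $d$, together with a nonzero section $s$ of
$L^{\oplus2}\oplus(L\eta)^{\oplus2}$ satisfying (\ref{contact}), taken
up to a scalar. If $\eta$ is trivial we call the system
\emph{untwisted}; it defines a contact map $f\colon C\to\ps$.
Otherwise it defines contact maps locally, and these glue to a map $f$
to the quotient of $\ps$ by $\operatorname{diag}(1,1,-1,-1)$. We call
the system \emph{immersed} if the local maps to $\ps$ are immersions,
and \emph{simple} if $f$ is birational onto its image. Let $H_\eta$ be
$Sp_4/\pm1$ in the untwisted case and $(SL_2\times SL_2)/\pm1$
otherwise. Its dimension is $10$ or $6$, and it acts freely on simple
systems.

Let $M$ be a smooth irreducible variety, \'etale over the moduli stack
of curves, over which the universal curve has a section and $\eta$ is
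defined. We may arrange that $M$ contains any given curve. Let
$\mu\colon Z_d\to M$ be the scheme of contact systems of degree $d$.

\begin{lem}\label{lower}
Every component of $Z_d$ has dimension at least $2d-g+1$.
\end{lem}

\begin{proof}
The pairs $(C,L)$ form a smooth variety of dimension $4g-3$. Locally
on it, the spaces of sections $s$ are the kernels of a map of vector
bundles whose ranks differ by $4(d+1-g)$. After dividing by scalars,
every component therefore has dimension at least $4d$. Equation
(\ref{contact}) takes values in a vector bundle of rank
$h^0(KL^2)=2d+g-1$.
\end{proof}

Let $\Sigma$ be the sheaf of differential operators of order at most
one on $L$. A first-order deformation of $(C,L,s)$ is given by local
sections $\sigma$ of $L^{\oplus2}\oplus(L\eta)^{\oplus2}$ which differ
on overlaps by sections of $\Sigma s$. It preserves (\ref{contact}) if
and only if
\begin{equation}\label{linear}
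h'=2\,\Omega(s',\sigma),\qquad\text{where } h=\Omega(s,\sigma).
\end{equation}
Here the prime denotes differentiation in a local coordinate and
trivialization. Let $\calN$ be the sheaf of solutions of
(\ref{linear}) modulo $\Sigma s$. When $f$ is nonconstant, the tangent
space of $Z_d$ is $H^0(\calN)$, and $d\mu$ is given by the symbols of
the operators on the overlaps. The local sections $h$ glue, and so
define the \emph{characteristic map}
$\chi\colon H^0(\calN)\to H^0(L^2)$.

\begin{lem}\label{smooth}
Suppose that $(L,s)$ is immersed, that its base divisor $B$ is
reduced, and that $H^1(L^2(-2B))=0$. Then $Z_d$ is smooth of dimension
$2d-g+1$ at this point. If $B=0$, then $\chi$ is an isomorphism. For
each $p\in B$, the image of $d\mu$ in $H^0(K^2)^*$ contains evaluation
at $p$.
\end{lem}

\begin{proof}
Away from $B$, the vectors $s,s'$ span a Lagrangian plane. Thus
$\sigma$ modulo $\Sigma s$ is described by the two arbitrary functions
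$h$ and $\Omega(s',\sigma)$, and (\ref{linear}) shows that
$\calN\cong L^2$.

Near $p\in B$ write $s=xr$, where $x$ is a coordinate centered at $p$.
Put $\kappa=\Omega(r,\sigma)$ and $\zeta=\Omega(r',\sigma)$. Then
$h=x\kappa$, and (\ref{linear}) becomes $x\kappa'-\kappa=2x\zeta$. So
$h$ is an arbitrary multiple of $x^2$, and it determines $\zeta$. The
kernel of $\calN\to L^2(-2B)$ at $p$ is the module
$\langle r,r'\rangle/\langle xr,\,r+xr'\rangle$, which has length two.
Hence
$$
h^0(\calN)=h^0(L^2(-2B))+2\deg B=2d-g+1,
$$
and Lemma~\ref{lower} gives smoothness. Finally,
$r'=(x^{-1}\partial_x-x^{-2})s$. The section of $\calN$ supported at
$p$ and represented by $r'$ is therefore sent by $d\mu$, up to sign,
to the class of $x^{-1}\partial_x$. Under Serre duality this is
evaluation at $p$.
\end{proof}

Call a component of $Z_d$ \emph{simple} if its general member is
simple and has no base points.

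\begin{prop}\label{generic}
Let $Y$ be a simple component whose general member has $H^1(L^2)=0$.
Then $\dim Y=2d-g+1$. If $d>g$, then the general member is immersed,
is a smooth point of $Z_d$, and has base-point-free pencils
$\langle s_0,s_1\rangle$ and $\langle s_2,s_3\rangle$. In the
untwisted case it is an embedding.
\end{prop}

\begin{proof}
Give $Y$ its reduced structure. We claim that $\chi$ is injective on
its tangent space at a general point. Otherwise we could integrate a
local vector field in the kernel, obtaining a nonconstant
one-parameter family on whose total space the contact form vanishes.
A contact threefold has no integral surfaces, so the members of this
family would all have the same image curve. But only finitely many
simple systems without base points have a given image. This proves the
claim. By Lemma~\ref{lower}, $\dim Y=h^0(L^2)=2d-g+1$, and $\chi$ maps
the general tangent space of $Y$ onto $H^0(L^2)$.

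Now let $d>g$, so that $L^2$ is very ample. In each of the following
cases every $h\in H^0(L^2)$ would satisfy a relation contradicting
very ampleness.

Suppose that the general member is not immersed at $p$. In a suitable
trivialization $s'(p)=0$, and then $h'(p)=0$ by (\ref{linear}).

Suppose that one pencil of the general member, say
$\langle s_2,s_3\rangle$, has a base point $p$. We may let $p$ vary
holomorphically on an open subset of $Y$. Differentiating shows that
$(\sigma_2,\sigma_3)$ is a multiple of $(s_2',s_3')$ at $p$. Since
$W(s_0,s_1)$ vanishes at $p$, we may choose the trivialization so that
$s_0'(p)=s_1'(p)=0$. Again $h'(p)=0$.

Suppose that the general member is untwisted and that $s(p)=c\,s(q)$
with $p\neq q$. Differentiating this relation along $Y$ and pairing
with $s(p)$ gives $h(p)=c^2h(q)$.

Smoothness now follows from Lemma~\ref{smooth}.
\end{proof}

\begin{cor}\label{necessary}
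On a general curve, simple systems of degree $d$ without base points
can exist only if $d\geq2g+3$ in the untwisted case, and only if
$d\geq2g+1$ in the twisted case. Every component of the scheme of such
systems is generically smooth of dimension $2d-4g+4$, and its general
member has the properties listed in Proposition~\ref{generic}.
\end{cor}

\begin{proof}
Simple systems without base points form an open subset of $Z_d$, since
the degree of a map onto its image cannot drop under specialization.
We need only consider the components of this subset which dominate
$M$. Proposition~\ref{generic} applies to them by (G1), so their
general fibers have pure dimension $2d-4g+4$. This number is at least
$\dim H_\eta$, which gives the inequalities. In particular $d>g$, and
the other assertions follow from the proposition and generic
smoothness.
\end{proof}

\section{Attaching a tangent line}
\label{line}

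Until {\S}\ref{formulas} all systems are untwisted. We raise the
degree of a system by giving it a base point $p$, and then deform the
base point away. In the language of stable maps, this amounts to
attaching the tangent line at $p$ and smoothing the node.

\begin{prop}\label{attach}
Let $d>g$, and let $Y$ be a simple component of $Z_d$ whose image in
$M$ has codimension $n$. Then $Z_{d+1}$ has a simple component whose
image has codimension at most $\max(n-2,0)$.
\end{prop}

\begin{proof}
Let $U$ be a small analytic neighborhood of a general point of $Y$.
Its members are embeddings and $\mu$ has constant rank on it. Choose
coordinates $t_1,\dots,t_{3g-3}$ on $M$ in which $\mu(U)$ is given by
$t_1=\dots=t_n=0$. For $(C,L,s)\in U$ and $p\in C$, the system
$(C,L(p),s)$ is a smooth point of $Z_{d+1}$, where the dimension is
$2d-g+3$ by Lemma~\ref{smooth}. These points form a locus $D$ of
dimension $2d-g+2$. We work near a general point of $D$, where $D$ is
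a smooth hypersurface in a component $Y'$ of $Z_{d+1}$.

A nearby system with a base point comes from $U$ in this way, so the
general member of $Y'$ has none. Suppose that it has degree $e$ onto
its image. A limit of the image cycles is then divisible by $e$, has
degree $d+1$, and contains the curve $f(C)$ of degree $d$. Hence $e=1$,
and $Y'$ is simple.

If $n=0$ we are done. Otherwise, regard the $t_i$ as functions on
$Y'$, and let $q_i\in H^0(K^2)$ be the differential of $t_i$ at the
point $C$ of $M$. By Lemma~\ref{smooth} there is a tangent vector
$\nu$ at $(C,L(p),s)$ with $dt_i(\nu)=q_i(p)$ for all $i$. Since $t_1$
vanishes on $D$ and $q_1(p)\neq0$, the function $t_1$ is a local
equation of $D$. The functions $t_{n+1},\dots,t_{3g-3}$ are
independent on $D$. This settles the case $n=1$.

If $n\geq2$, then $t_2/t_1$ is holomorphic, and its value at
$(C,L(p),s)$ is $q_2(p)/q_1(p)$. This varies with $p$, whereas
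$t_{n+1},\dots,t_{3g-3}$ do not. Thus $t_1$, $t_2/t_1$, and
$t_{n+1},\dots,t_{3g-3}$ have independent differentials. Off $D$, the
rank of $\mu$ is therefore at least $3g-3-(n-2)$.
\end{proof}

\section{Cyclic triple covers}
\label{triple}

In this section $g\geq3$ and $k=\lceil g/2\rceil+1$. We shall find a
simple component of $Z_{3k}$ whose general fiber over its image in $M$
has the smallest possible dimension, namely $10$.

Let $\calP_n$ be the space of polynomials in $x$ of degree at most
$n$. Primes now denote $d/dx$, and we drop $dx$ from Wronskians. The
Wronski map on $\Gr(r,\calP_k)$ is a linear projection without base
points, hence finite. For $r=2$ it maps onto
$\mathbf P(\calP_{2k-2})$, and its degree is the Catalan number
$\Cat_{k-1}\geq2$ \cite{Goldberg}, where
$\Cat_n=\frac1{n+1}\binom{2n}{n}$. Suppose that the Wronskian $R$ of a
pencil $V\subset\calP_k$ has $2k-2$ distinct roots. Then $V$ defines a
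map of degree $k$, unramified at infinity. For each root $r$ of $R$
there is a number $\lambda_V(r)$ such that $a'(r)=\lambda_V(r)a(r)$
for all $a\in V$.

\begin{lem}\label{ordinary}
A general $R\in\calP_{2k-2}$ has the following properties.
\begin{itemize}
\item[(1)] It has $2k-2$ distinct roots, and the Wronski map is
\'etale over it.
\item[(2)] No pencil with Wronskian $R$ defines a composite of two
maps of degree greater than one.
\item[(3)] If $V\neq V'$ both have Wronskian $R$, then
$\lambda_V(r)\neq\lambda_{V'}(r)$ at every root $r$.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) is clear. Composites of maps of degrees $e$ and $k/e$ give a
family of pencils of dimension $2e+2k/e-4<2k-2$, which proves (2).

If (3) fails, then suitable bases of $V$ and $V'$ define a contact map
$\pl\to\ps$ of degree $k$ which spans $\ps$ and is not an immersion.
Its total ramification weight is $4(k-3)$. The weight
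$2(\alpha+\beta-3)$ of a point is even, and is at least four where the
map is not an immersion. So there are at most $2k-7$ ramification
points. By finiteness of the Wronski map on $\Gr(4,\calP_k)$, such
contact maps depend on at most $(2k-7)+10$ parameters. Six of these
are choices of bases, leaving at most $2k-3$ for the pair $(V,V')$.
\end{proof}

Choose general polynomials $F$ and $G$, and a polynomial $\ell$, as
follows:
$$
\begin{array}{c|ccc}
 & \deg F & \deg G & \ell\\ \hline
g=2k-2 & k & k & 1\\
g=2k-3 & k-2 & k+1 & x-c
\end{array}
$$
Let $C$ be the smooth model of $y^3=F^2G$, and put $z=FG/y$. The cover
$x\colon C\to\pl$ is branched exactly at the roots of $FG$, so $C$ has
genus $g$. The function $y$ is a local coordinate over the roots of
$G$, and $z$ is one over the roots of $F$. Both $\ell y$ and $z$ are
sections of $L=x^*\calO(k)$, and their Wronskian is the polynomial
\begin{equation}\label{R}
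R=\ell FG\left(\frac{G'}{3G}-\frac{F'}{3F}-\frac{\ell'}{\ell}\right)
 =\frac{W(\ell^3F,G)}{3\ell^2}\in\calP_{2k-2}.
\end{equation}
Any pencil $V=\langle a,b\rangle\subset\calP_k$ with $W(a,b)=R$
therefore gives a contact system
\begin{equation}\label{example}
s=(a,\ b,\ \ell y,\ z)
\end{equation}
of degree $3k$. We call it \emph{admissible} if $\ell FG$ has distinct
roots, $R$ satisfies (1) and (2) of Lemma~\ref{ordinary}, and no
nonzero member of $V$ is divisible by $\ell F$. In that case $R$ is
prime to $\ell FG$, and at each root of $R$ we have
\begin{equation}\label{m}
\frac{s_2'}{s_2}=\frac{s_3'}{s_3}
=\frac{G'}{G}-\frac{\ell'}{\ell}=\frac{F'}{F}+\frac{2\ell'}{\ell}.
\end{equation}
We denote this common value by $m(r)$.

\begin{lem}\label{rigid}
An admissible system is simple and has no base points. The kernel of
$d\mu$ at it has dimension at most $10$ if $g$ is even, and at most
$11$ if $g$ is odd.
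\end{lem}

\begin{proof}
There are no base points because $V$ has none. The function field of
the image contains $u=b/a$ and $(s_3/s_2)^3=G/(\ell^3F)$. The latter
is not a function of $u$: for odd $g$ its degree is $k+1$, and for
even $g$ its degree is $k$ and $F\notin V$. By L\"uroth's theorem and
(2), these two functions generate $\C(x)$. Since the field also
contains $\ell y/a$, the system is simple.

Choose $a$ with $k$ simple roots, none of them a root of $R\ell FG$.
For a local solution $\sigma$ of (\ref{linear}), put
$P=s_0\sigma_1-s_1\sigma_0$ and $Q=s_2\sigma_3-s_3\sigma_2$, so that
$h=P-Q$. The variation of $W(s_0,s_1)$ is $P'-2Pa'/a+2R\sigma_0/a$,
and there are similar expressions for that of $W(s_2,s_3)$. Hence
\begin{equation}\label{PQ}
(P-Q)'-2P\frac{a'}{a}+2Q\frac{s_i'}{s_i}
=2R\left(\frac{\sigma_i}{s_i}-\frac{\sigma_0}{a}\right)
\qquad(i=2,3).
\end{equation}
Thus the left side vanishes over the roots of $R$. It has at most a
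simple pole on $C$ over the roots of $G$ when $i=2$, and over the
roots of $F$ when $i=3$.

For a vector in the kernel of $d\mu$, we may take the local sections
$\sigma$ to differ by multiples of $s$. Then $P$ and $Q$ are global,
and by (\ref{PQ}) they determine the vector. They lie in
$$
H^0(L^2)=\calP_{2k}\oplus y\,\calP_{\deg G}\oplus z\,\calP_k .
$$
A deck transformation, followed by a diagonal element of $Sp_4$, fixes
$s$. So the kernel splits into three eigenspaces, on each of which $P$
and $Q$ lie in the same summand.

\emph{First summand.} The conditions on poles show that $FG$ divides
$Q$. This leaves one dimension for $Q$ if $g$ is even, and two if $g$
is odd. Suppose that $Q=0$, and write $P=a\tau_1-b\tau_0$ with
$\tau_i\in\calP_k$. The variation of $W(a,b)$ in the direction
$(\tau_0,\tau_1)$ vanishes at the roots of $R$, so it is a multiple of
$R$. By (1) we have $\tau_i\in V$, and hence
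$P\in\langle a^2,ab,b^2\rangle$. This eigenspace has dimension at most
$4$ or $5$, respectively.

\emph{Second summand.} Let $P=yp$ and $Q=yq$. For $i=2$, the left side
of (\ref{PQ}) is
$$
y\left((p-q)'+(p+q)\frac{y'}{y}-2p\frac{a'}{a}
+2q\frac{\ell'}{\ell}\right).
$$
The condition on poles shows that
\begin{equation}\label{local}
p+q\ \text{ vanishes at the roots of }G.
\end{equation}
The pair $(P,Q)=(0,s_3^2)=(0,yG)$ comes from the Lie algebra of
$Sp_4$. Subtracting a multiple of it, we may assume that $q=-p$. Then
the derivative of $p/(\ell a)$ vanishes at the roots of $R$, so
$\varphi=(p/(\ell a))'/u'$ is regular on $\pl$ except, when $g$ is
odd, for a pole of order at most two at $c$. Since $\varphi\,du$ is
exact, its residues show that $\varphi'$ vanishes at the $k$ roots of
$a$. If $\varphi$ were nonconstant, $\varphi'$ would have at most one
finite zero. So $\varphi$ is constant and $p\in\ell V$. This
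eigenspace has dimension at most $3$.

\emph{Third summand.} For even $g$, exchange $F$ and $G$ in the
preceding argument. For odd $g$, let $P=zp$ and $Q=zq$. The condition
on poles gives $p+q=Fe$ with $e\in\calP_2$. Put
$e_1=\ell e'-2e\in\calP_1$. By (\ref{m}), the condition at the roots
of $R$ says that
$$
2\ell\,W(a,p)=aFe_1+Re_2
$$
for some $e_2\in\calP_1$. Reducing modulo $a$, we find that
$2\ell p=be_2+ae_3$ with $e_3\in\calP_1$. Take the Wronskian of
$\ell a$ with both sides and compare with the last display. The result
is
$$
\ell Fe_1=W(\ell,e_2)\,b+W(\ell,e_3)\,a\in V .
$$
By admissibility $e_1=0$, so $e$ is a multiple of $\ell^2$. If $e=0$,
then $W(a,p)$ is a multiple of $R$, and $p\in V$. This eigenspace too
has dimension at most $3$.
\end{proof}

For odd $g$ the eleventh dimension is really there, because $C$ does
not depend on $c$. We shall show that it disappears when $C$ is
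deformed. For this we need part of $d\mu$ explicitly.

\begin{lem}\label{pairing}
Let $g$ be odd. Suppose that (\ref{example}) is admissible and that
$m(r)\neq\lambda_V(r)$ at every root of $R$. Then the system is
immersed. For $p\in\calP_{k+1}$ and $A\in\calP_{2k-4}$, the pairing of
$d\mu(\chi^{-1}(yp))$ with the quadratic differential
$q_A=A\,dx^2/(yG)$ is a fixed nonzero multiple of
\begin{equation}\label{B}
B(p,A)=\sum_{R(r)=0}
\frac{A(r)\left(p'(r)-\bigl(\lambda_V(r)+\frac1{r-c}\bigr)p(r)\right)}
{G(r)\,R'(r)\,\bigl(m(r)-\lambda_V(r)\bigr)} .
\end{equation}
\end{lem}

\begin{proof}
The function $u$ is a local coordinate except over the roots of $RFG$.
Over the roots of $FG$ one of $s_2,s_3$ has a simple zero, and over
the roots of $R$ the logarithmic derivative of $s_2/s_0$ is
$m-\lambda_V\neq0$. So the system is immersed, and $\chi$ is an
isomorphism by Lemma~\ref{smooth}.

Represent $\chi^{-1}(yp)$ by local sections $\sigma$. On an overlap
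the corresponding sections $Q$ differ by the product of $R\,dx$ with
the vector field representing $d\mu$. Up to a universal constant, the
pairing is therefore $\sum\Res\,q_AQ/(R\,dx)$. By the residue theorem
we may replace $Q$ by $Q+h/2=(P+Q)/2$.

Over a root of $F$, the form $q_A/(R\,dx)$ is regular. Over a root of
$G$ it has a double pole. There we may average $\sigma$ over the deck
group, so that $P/y$ and $Q/y$ are holomorphic functions of $x$. The
proof of (\ref{local}) was local, and shows that $P+Q$ vanishes to
order at least four. So these points contribute nothing. At each of
the three points over a root of $R$, equation (\ref{PQ}) gives
$$
2(m-\lambda_V)(Q+h/2)=-h'+(m+\lambda_V)h .
$$
Substituting $h=yp$ and $y'/y=m-1/\ell$, we obtain (\ref{B}).
\end{proof}

\begin{prop}\label{start}
There is a simple component of $Z_{3k}$ whose image in $M$ has
dimension $6k-g-9$.
\end{prop}

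\begin{proof}
By Proposition~\ref{generic}, it suffices to find a simple component
on which $\mu$ has general fiber dimension $10$. If $g$ is even, then
$R=W(F,G)/3$ is general. Choose $V\neq\langle F,G\rangle$. Two pencils
with the same Wronskian and a common member are equal, so the system
is admissible. Now apply Lemma~\ref{rigid}.

Let $g$ be odd, and fix $F$ and $G$. The pairs $(c,V)$ for which $V$
has Wronskian (\ref{R}) form a finite flat cover of the $c$-line, of
degree $\Cat_{k-1}\geq2$. When $c$ is a root $\gamma$ of $G$, the
polynomial $R$ is a Wronskian of
$V_\gamma=\langle\ell^2F,\,G/\ell\rangle$. This is a general pencil,
so $R$ satisfies Lemma~\ref{ordinary}. Call $(\gamma,V_\gamma)$ the
\emph{bad} point over $\gamma$, and call the other points over
$\gamma$ \emph{good}.

Some irreducible component $\Lambda$ of the cover has good points over
at least $k$ of the $k+1$ roots of $G$. Indeed, partition the roots
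according to the component containing their bad point. The partition
is invariant under the monodromy of $G$, which is the full symmetric
group. So either no component contains two bad points, or one
component contains them all. In the second case we take that
component if its degree exceeds one, and any other component if not.

Let $(\gamma,V)$ be a good point. Since $R(\gamma)=0$, a member of $V$
divisible by $\ell F$ would be a multiple of $\ell^2F$, forcing
$V=V_\gamma$. Thus the nearby points with $c\neq\gamma$ are
admissible. As they approach $(\gamma,V)$, one root $r_0$ of $R$ tends
to $\gamma$. Since $m=z'/z=(F'/F+2G'/G)/3$, we have
$$
G(r_0)\bigl(m(r_0)-\lambda_V(r_0)\bigr)\longrightarrow
\tfrac23G'(\gamma)\neq0 .
$$
At each other root, $m-\lambda_V$ tends to
$\lambda_{V_\gamma}-\lambda_V$ by (\ref{m}), and this is nonzero by
Lemma~\ref{ordinary}(3). Hence Lemma~\ref{pairing} applies on a
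nonempty Zariski open subset $\Lambda^0$ of $\Lambda$. Moreover
\begin{equation}\label{limit}
(r_0-c)\,B(1,A)\longrightarrow
-\frac{3A(\gamma)}{2G'(\gamma)R'(\gamma)} .
\end{equation}

The systems given by $\Lambda^0$ are smooth points of $Z_{3k}$, so
they lie on a single simple component. Suppose that $\mu$ has general
fiber dimension at least $11$ on it. By Lemma~\ref{rigid}, $\mu$ then
has constant rank near these systems. They form a connected family in
one fiber of $\mu$, so the image of $d\mu$ is the same at all of them.
By equivariance, only the summand $y\calP_{k+1}$ pairs nontrivially
with the $q_A$. It follows that the subspace
$$
I=\{B(p,\cdot):p\in\calP_{k+1}\}\subset\calP_{2k-4}^*
$$
is constant on $\Lambda^0$. By (\ref{limit}) it contains evaluation at
$k$ distinct points. Since $2k-3\geq k$, we have $\dim I\geq k$.

On the other hand, $B(p,\cdot)=0$ for the three independent
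polynomials $\ell a$, $\ell b$, and $G$. For the first two this is
clear from (\ref{B}), and for the third (\ref{m}) gives
$B(G,A)=\sum A(r)/R'(r)=0$. Thus $\dim I\leq k-1$, a contradiction.
\end{proof}

\section{Determining the degrees}
\label{degrees}

\begin{thm}\label{moduli}
Let $g\geq3$ and $d\geq3\lceil g/2\rceil+3$. Then $Z_d$ has a
generically smooth component of dimension $2d-g+1$ whose general
member is a contact embedding, and whose image in the moduli space of
curves has dimension
$$
\min(3g-3,\ 2d-g-9).
$$
\end{thm}

\begin{proof}
Start from Proposition~\ref{start} and apply
Proposition~\ref{attach} repeatedly. We obtain a simple component
whose image has at least the stated dimension.
Proposition~\ref{generic} gives its other properties. The image can be
no larger, since the fibers contain orbits of dimension $10$.
\end{proof}

Genus two is exceptional, for the following reason.

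\begin{prop}\label{hyperelliptic}
On any hyperelliptic curve of genus $g\geq2$, the least degree of a
birational contact map is $2g+4$.
\end{prop}

\begin{proof}
Write the curve as $y^2=R(x)$ with $\deg R=2g+2$, and choose
$a,b\in\calP_{g+2}$ with $W(a,b)=R$. Then $(a,b,y,xy)$ is a simple
system of degree $2g+4$ without base points.

Suppose that $s$ is such a system of degree $d\leq2g+3$. The nonzero
section $\Omega(s(p),s(q))$ on $C\times C$ vanishes to order three
along the diagonal. Let $D$ be the residual divisor, and let $\Gamma$
be the graph of the hyperelliptic involution $\iota$. Then
$$
D\cdot\Gamma=2d-6g-6<0,\qquad (D-\Gamma)\cdot\Gamma=2d-4g-8<0,
$$
so $D\geq2\Gamma$. Thus $s(\iota p)$ is orthogonal to $s(p)$ and
$s'(p)$, and for general $p$ it lies in their span. By symmetry, the
secant through $f(p)$ and $f(\iota p)$ is tangent to the curve at both
points. The plane $\langle s(p),s(\iota p)\rangle$ then contains the
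derivatives of both its generators, so it is constant. This makes the
image a line, which is absurd.
\end{proof}

\begin{thm}\label{main}
Let $C$ be a general curve of genus $g\geq2$. The following are
equivalent:
\begin{itemize}
\item[(1)] $C$ has a birational contact map of degree $d$;
\item[(2)] $C$ has a contact embedding of degree $d$;
\item[(3)] $d\geq2g+3$ and $(g,d)\neq(2,7)$.
\end{itemize}
Every component of the space of birational contact maps of degree $d$
is generically smooth of dimension $2d-4g+4$, and its general member
is an embedding.
\end{thm}

\begin{proof}
Corollary~\ref{necessary} gives the last sentence and the equivalence
of (1) and (2). Together with Proposition~\ref{hyperelliptic}, it
shows that (1) implies (3). For $g\geq3$ the converse follows from
Theorem~\ref{moduli}. For $g=2$, Proposition~\ref{hyperelliptic} shows
that a simple component of $Z_8$ dominates $M$, and
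Proposition~\ref{attach} gives the higher degrees.
\end{proof}

\begin{cor}\label{area}
The least area of a conformal superminimal immersion of a general
curve of genus $g\geq3$ in the unit sphere $S^4$ is $4\pi(2g+3)$. For
a very general curve, the areas which occur are exactly the numbers
$4\pi d$ with $d\geq2g+3$.
\end{cor}

\begin{proof}
Up to the antipodal map, such immersions are the twistor projections
of contact immersions, and the area is $4\pi$ times the degree
\cite{Bryant,Loo}. A contact immersion is an unramified cover of the
normalization of its image, so by (G2) it is birational.
\end{proof}

\section{Enumerative formulas}
\label{formulas}

When equality holds in Corollary~\ref{necessary}, the simple systems
on a general curve form finitely many reduced $H_\eta$-orbits. We now
count them in two cases. On $\Pic^d(C)$, with $d>2g-2$, a normalized
Poincar\'e bundle gives vector bundles $\calE$, $\calE_\eta$, and
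$\calF$ with fibers $H^0(L)$, $H^0(L\eta)$, and $H^0(KL^2)$. By
Grothendieck--Riemann--Roch \cite[Chapter VIII]{ACGH},
$$
\ch\calE=\ch\calE_\eta=d+1-g-\theta,\qquad
\ch\calF=2d+g-1-4\theta,
$$
where $\theta$ is the theta class and $\int\theta^g=g!$.

\begin{thm}\label{critical}
Let $C$ be a general curve of genus $g\geq2$. Suppose that
$u,v\colon C\to\pl$ have degree $d$, have the same ramification
divisor, and generate the function field of $C$. Then $d\geq2g+1$. If
$g$ is odd, then the number of such unordered pairs of degree $2g+1$,
with each function taken up to a M\"obius transformation, is
\begin{equation}\label{count}
\frac{4^g-1}{2}\sum_{i+j+l=g}\frac{g!}{i!\,j!\,l!}\,(-4)^l\,
\Cat_{g+i}\Cat_{g+j},
\end{equation}
and this number is positive.
\end{thm}

\begin{proof}
The line bundles $u^*\calO(1)$ and $v^*\calO(1)$ have isomorphic
squares, so they differ by some $\eta$. Suitable bases of the two
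pencils form a simple system of type $\eta$ without base points. By
Corollary~\ref{necessary} we have $d\geq2g+1$, and if equality holds
then $\eta$ is nontrivial.

Let $g$ be odd and $d=2g+1$, and fix a nontrivial $\eta$. The fiber
product of $\Gr(2,\calE)$ and $\Gr(2,\calE_\eta)$ over $\Pic^d(C)$ has
dimension $5g$. On it the two Wronskians define line subbundles of
$\calF$, which has rank $5g+1$. Let $T$ be the scheme on which they
agree. The contact systems in which both pencils are two-dimensional
form a principal $H_\eta$-bundle over $T$.

We claim that for each point of $T$ the functions $u=s_1/s_0$ and
$v=s_3/s_2$ generate the function field. If not, then by (G2) we have
$u=\varphi(w)$ and $v=\psi(w)$, where $w\colon C\to\pl$ has some
degree $n$. Now $du/dv=(s_2/s_0)^2$ has an even divisor, but is not
the square of a rational function, because $\eta$ is nontrivial. Hence
$\varphi'/\psi'$ has odd order at two or more points of $\pl$, and
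over these points all ramification indices of $w$ are even. By the
Riemann--Hurwitz formula $w$ has at most $n+2g$ branch points, so
$n\geq g$ by (G2). Since $n$ is even, $2n>d$. Therefore $\varphi$ and
$\psi$ have degree one. But then $\varphi'/\psi'$ is a square. This
proves the claim.

These systems are thus simple. They have no base points, since
removing base points would contradict Corollary~\ref{necessary}. By
the same corollary $T$ is finite and reduced, and both pencils are
base-point-free at each of its points. Let $\xi_1,\xi_2$ be the
Pl\"ucker classes. The formula for the diagonal of a projective bundle
gives
$$
\#T=\int \frac{c(\calF)}{(1-\xi_1)(1-\xi_2)},\qquad
c(\calF)=e^{-4\theta}.
$$

Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$.
Since $c(-\calE)=e^\theta$, the Pieri and Gysin formulas
\cite[Chapter 14]{Fulton} show that $\xi_1^{2g+j}$ pushes forward from
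$\Gr(2,\calE)$ to
$$
\sum_{\lambda_1+\lambda_2=j}
f^{(g+\lambda_1,\,g+\lambda_2)}f^{\lambda}\,\frac{\theta^j}{j!}
=\Cat_{g+j}\frac{\theta^j}{j!}.
$$
The equality holds because both coefficients count the
$SL_2$-invariants in
$(\C^2)^{\otimes(2g+j)}\otimes(\C^2)^{\otimes j}$. The same formula
holds for $\xi_2$, so $\#T$ is the sum in (\ref{count}). There are
$4^g-1$ choices of $\eta$, and each unordered pair occurs twice.

For positivity, use the integral
$\Cat_n=\frac1{2\pi}\int_{-2}^2(2+t)^{n-1}\sqrt{4-t^2}\,dt$. It shows
that $\#T=\sum_j\binom gj M_jM_{g-j}$, where
$$
M_j=\frac1{2\pi}\int_{-2}^2t^j(2+t)^{g-1}\sqrt{4-t^2}\,dt .
$$
Comparing $t$ with $-t$, we see that every $M_j$ is positive.
\end{proof}

Formula (\ref{count}) gives $7056$ pairs in genus three and
$125853552$ in genus five.

\begin{cor}
On a general curve of genus $g\geq2$, a function of degree $d\leq2g$
is determined by its ramification divisor up to a M\"obius
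transformation, unless it is a cubic rational function of a function
of degree $d/3$.
\end{cor}

\begin{proof}
By the theorem and (G2), two functions of degree $d$ with the same
ramification divisor have the form $\varphi(w)$ and $\psi(w)$, where
$\deg w>g/2$. So $\varphi$ and $\psi$ have degree at most three, and
they have the same critical points. A rational function of degree one
or two is determined by its critical points up to a M\"obius
transformation.
\end{proof}

In the untwisted case, covers of a twisted cubic give an excess
contribution. We can remove it in genus three.

\begin{thm}\label{genusthree}
Up to the action of $Sp_4$, a general curve of genus three has exactly
$24$ contact embeddings of degree nine.
\end{thm}

\begin{proof}
Let $X\subset\mathbf P(\bigwedge^2\calE)$ be the locus of tensors of
rank at most four, and let $\xi$ be the hyperplane class. Here $\calE$
has rank $7$, and both $\dim X$ and the rank of $\calF$ are $20$. The
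Wronskian defines a section of $\calF(1)$ on $X$. Its zeros have rank
four, so they are smooth points of $X$. Its zero scheme is the
quotient by $Sp_4$ of the scheme of contact systems spanning $\ps$.

By the formula of Harris and Tu \cite{HT}, the class of $X$ is
$c_1c_2-c_3$ of the formal twist $\calE(\frac12)$, that is,
$$
14\xi^3-12\xi^2\theta+\tfrac72\xi\theta^2-\tfrac13\theta^3 .
$$
The class $\xi^jc_{20}(\calF(1))$ pushes forward to the term of degree
$j$ in
$$
c\bigl(\calF-\textstyle\bigwedge^2\calE\bigr)=e^{2\theta+\theta^2/2}
=1+2\theta+\tfrac52\theta^2+\tfrac73\theta^3 .
$$
Thus
$\int_Xc_{20}(\calF(1))=6\left(\frac{98}3-30+7-\frac13\right)=56$.

By Theorem~\ref{main} and (G2), the zeros are the embeddings to be
counted, each reduced, together with the triple covers of a twisted
cubic. The latter form a curve $\Gamma\cong C$, with one point for
each pencil $A=K(-p)$. We claim that the zero scheme is smooth along
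$\Gamma$.

Consider a first-order deformation of such a cover, with $C$ fixed. By
(\ref{linear}), its characteristic section $h\in H^0(A^6)$ has $dh=0$
on the ramification divisor, in trivializations pulled back from
$\pl$. If $h=0$, then the deformation is tangent to the cubic, so it
lies in the four-dimensional space $H^0(A^2)$. It suffices to show
that $h$ is always pulled back from $\pl$, for then the tangent space
of the zero scheme has dimension at most $4+7-10=1$.

Write $C$ as a plane quartic $\Phi=f_1y^3+f_2y^2+f_3y+f_4=0$, where
$p=(0:0:1)$ and $f_i$ is a binary form of degree $i$. Modulo binary
sextics, $h=\alpha f_1y+\beta(f_1y^2+f_2y)$, with binary forms
$\alpha,\beta$ of degrees $4,3$. The condition on $dh$ makes
$h_y/\Phi_y$ regular away from $p$. It is regular at $p$ as well,
since the numerator vanishes to order at least five and the
denominator to order at most three. So $h_y$ is congruent modulo
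$\Phi$ to $(\rho_0y^2+\rho_1y+\rho_2)\Phi_y$, where $\deg\rho_i=i$.

If $p$ is not a flex, then $f_1\nmid f_2$. If it is, we may arrange
that $f_2=0$, and then $f_1\nmid f_3f_4$ because $C$ is general. In
either case, comparing the terms in $y^4$ and $y^3$ gives
$\rho_0f_2=0$ and
$$
\alpha f_1+\beta(2f_1y+f_2)
=\rho_2\Phi_y-(\rho_0y+\rho_1)(f_2y^2+2f_3y+3f_4).
$$
In the first case, the terms in $y^2$ make $(\rho_1,\rho_2)$ a
multiple of $(3f_1,f_2)$. The terms in $y$, taken modulo $f_1$, make
this multiple zero, so $h=0$. In the second case we find that
$\rho_0=\rho_2=0$, and that $h$ is a multiple of $f_1y(f_3y+3f_4)$.
Set $y=1$, and use a linear binary form $t$ as local coordinate at
$p$. Then $f_1=-f_3-f_4$, with $f_3=e_3t^3+O(t^5)$ and
$f_4=e_4t^4+O(t^6)$, where $e_3e_4\neq0$. The derivative of
$f_1(f_3+3f_4)/t^6$ at the ramification point $p$ is $-4e_3e_4\neq0$.
Again $h=0$, and the claim follows.

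It remains to compute the contribution of $\Gamma$. On
$\Gamma\times C$, let $K_2$ be the canonical class of the second
factor, $\Delta$ the diagonal, and $C_0$ a fiber over $\Gamma$. Put
$\calA=K_2-\Delta+2C_0$. Its direct image $V$ on $\Gamma$ has degree
zero, and $\calA\cdot\calA=0$, $\calA\cdot K_2=4$. If we use $3\calA$
as the Poincar\'e bundle, then Grothendieck--Riemann--Roch gives
$\deg\calE=-6$ and $\deg\calF=12$. Near $\Gamma$, the variety $X$ is
the bundle $\mathbf P(\bigwedge^2S)$ over $\Gr(4,\calE)$, where $S$ is
the tautological subbundle. On $\Gamma$, both $S=\Sym^3V$ and
$\calO(-1)=(\det V)^3$ have degree zero. Hence
$\deg T_X|_\Gamma=4\deg\calE=-24$. By the excess intersection formula
\cite[{\S}9.1]{Fulton}, the contribution of $\Gamma$ is
$$
\deg\calF(1)-\deg T_X|_\Gamma+\deg T_\Gamma=12+24-4=32 .
$$
The number of embeddings is therefore $56-32=24$.
\end{proof}

\end{document}
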